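\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dimAt}{\dim_{\mathrm{A}}^{\theta}}
\newcommand{\dimqA}{\dim_{\mathrm{qA}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\mbar}{\overline{m}}
\newcommand{\nbar}{\overline{n}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Nbar}{\overline{N}}
\allowdisplaybreaks

\title{The Assouad spectrum of self-affine percolation\\ in a random environment}
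\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure Assouad spectrum of random self-affine sponges in $\R^d$ for which an ergodic environment selects a law at each level, and every box then chooses its children independently according to that law. The model contains the 1-variable Bedford--McMullen carpets of Fraser and Troscheit, their Gatzouras--Lalley and Bara\'nski analogues, and fractal percolation on all of these. The answer is a finite-dimensional variational formula, which we solve in the plane. Independent branching has visible effects: for percolation on a Bedford--McMullen carpet the spectrum can have extra phase transitions, and the quasi-Assouad dimension can jump when a column becomes supercritical. The proofs use the method of types, moment estimates on trees and convex duality.
\end{abstract}

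\section{The Assouad spectrum and its endpoints}

The Assouad spectrum, due to Fraser and Yu \cite{FY1}, measures the size of the thickest part of a set between two scales whose logarithms have a prescribed ratio. Let $F\subseteq\R^d$ be non-empty and compact, and write $N(E,r)$ for the least number of sets of diameter at most $r$ that cover $E$. For $\theta\in(0,1)$, the number $\dimAt F$ is the infimum of those $s$ for which there is a constant $C$ with
\[
N\big(B(x,R)\cap F,R^{1/\theta}\big)\leq C\big(R/R^{1/\theta}\big)^s\qquad (x\in F,\ 0<R<1).
\]
It is enough to test a geometric sequence of scales, so
\begin{equation}\label{eq:def}
\dimAt F=\limsup_{n\to\infty}\frac{\log\cN_n(F)}{(1-\theta)n},\qquad\text{where}\quad \cN_n(F)=\sup_{x\in F}N\big(B(x,e^{-\theta n})\cap F,e^{-n}\big).
\end{equation}
We also use \eqref{eq:def} at $\theta=0$, where it gives the upper box dimension $\ubd F$. By \cite{FY1} the spectrum is continuous in $\theta$ and
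\begin{equation}\label{eq:general}
\ubd F\leq\dimAt F\leq\frac{\ubd F}{1-\theta}.
\end{equation}
By \cite{FHHTY} its limit as $\theta\to1$ is the quasi-Assouad dimension $\dimqA F$. These are the only general facts about the spectrum that we need.

\section{Self-affine carpets and sponges: two kinds of randomness}

The spectrum of a deterministic Bedford--McMullen carpet was found by Fraser and Yu \cite{FY2}. Fraser and Troscheit \cite{FT} extended the formula to 1-variable random carpets. In their model a pattern in an $m\times n$ grid with $m<n$ is drawn independently at each level, and all rectangles of that level use it. The scales lying between the quasi-Assouad dimension and the Assouad dimension \cite{FMT} of these carpets were then studied in \cite{T2}. On the deterministic side, Banaji, Fraser, Kolossv\'ary and Rutar \cite{BFKR} computed the spectrum of Gatzouras--Lalley carpets, and Huo \cite{Huo} that of Bedford--McMullen sponges in $\R^3$.

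In the other standard random model, fractal percolation, different boxes choose their patterns independently. Hausdorff and box dimensions in the self-affine case were obtained by Gatzouras and Lalley \cite{GL}, Barral and Feng \cite{BF}, and Barral and Brunet \cite{BB1,BB2}; see also \cite{T3}. For self-similar percolation the spectrum is constant \cite{FY2,T1}. We know of no earlier computation of the spectrum for self-affine percolation, or for 1-variable carpets whose patterns contain rectangles of different sizes. We treat both kinds of randomness together, in every dimension, as follows.

Let $\Lambda$ be a finite set and let $[d]=\{1,\dots,d\}$. For each $\lambda\in\Lambda$ let $\I_\lambda$ be a finite non-empty collection of closed axis-parallel boxes in $[0,1]^d$, and let $\I$ be the disjoint union of these collections. The box $i$ has side lengths $a_c(i)\in(0,1)$, $c\in[d]$, and $f_i$ is the affine map with positive diagonal linear part which sends $[0,1]^d$ onto $i$. Put $\ell=\min_{i,c}|\log a_c(i)|$. Let $\xi_\lambda$ be a random, possibly empty, subcollection of $\I_\lambda$ whose members always have pairwise disjoint interiors. Its law is otherwise arbitrary. After discarding unused boxes we have
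\[
\rho_i=\PP\{i\in\xi_\lambda\}>0\qquad(i\in\I_\lambda).
\]

The \emph{environment} is a fixed sequence $\omega\in\Lambda^{\mathbb N}$ in which each $\lambda$ has an asymptotic frequency $p_\lambda>0$. Almost every realisation of a stationary ergodic process is of this kind, once letters of probability zero are removed. We write $\langle x_\lambda\rangle=\sum_\lambda p_\lambda x_\lambda$.

A \emph{word} is a string $w=w_1\dots w_k$ with $w_j\in\I_{\omega_j}$. We write $w|_j$ for its prefix of length $j$, and set $f_w=f_{w_1}\circ\dots\circ f_{w_k}$ and $a_c(w)=\prod_ja_c(w_j)$. Attach to every word $w$ of length $k\geq0$ an independent copy $\xi_w$ of $\xi_{\omega_{k+1}}$. A word $w$ is \emph{alive} if $w_j\in\xi_{w|_{j-1}}$ for all $j$, and it \emph{survives} if it has arbitrarily long alive extensions. Our random set is
\[
F=\bigcap_{k\geq1}\ \bigcup_{w\text{ alive},\ |w|=k}f_w\big([0,1]^d\big).
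\]
We obtain the 1-variable model when all $\rho_i=1$, and fractal percolation when $|\Lambda|=1$. We assume throughout that
\[
\gamma=\Big\langle\log\sum_{i\in\I_\lambda}\rho_i\Big\rangle>0.
\]
Otherwise a first moment estimate shows that $F$ is almost surely empty or of box dimension zero, and in the latter case its spectrum vanishes by \eqref{eq:general}.

Finally we describe how the boxes line up. Let $\Q$ be the set of vectors $q=(q_i)_{i\in\I}$ whose restriction to each $\I_\lambda$ is a probability vector, and put
\[
\chi_c(q)=-\Big\langle\sum_{i\in\I_\lambda}q_i\log a_c(i)\Big\rangle\geq\ell.
\]
Call $D\subseteq[d]$ \emph{admissible} if $D=\emptyset$, or $D=[d]$, or $\max_{c\in D}\chi_c(q)<\min_{c\notin D}\chi_c(q)$ for some $q\in\Q$. Let $\pi_D$ be the projection onto the coordinates in $D$. Let $K\geq1$ be the least integer such that, for every $\lambda$ and every admissible $D\neq\emptyset,[d]$, no point is interior to more than $K$ distinct boxes $\pi_Di$ with $i\in\I_\lambda$. The system is \emph{aligned} if $K=1$. This is a random version of the goodness condition of Das and Simmons \cite{DS}. It holds if each $\I_\lambda$ consists of cells of a possibly non-uniform grid, as in the Bedford--McMullen and Bara\'nski classes. It also holds for the Gatzouras--Lalley class, and there the coordinates need only be ordered on average.

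\section{Results}

For $q\in\Q$ and $D\subseteq[d]$, let $H_D(q)$ be the $\langle\cdot\rangle$-average of the Shannon entropy of $\pi_Di$, where $i\in\I_\lambda$ is drawn according to $q$. Put $H=H_{[d]}$ and
\[
g_D(q)=H(q)-H_D(q)+\Big\langle\sum_{i\in\I_\lambda}q_i\log\rho_i\Big\rangle,\qquad g=g_\emptyset.
\]
Fix an integer $L\geq1/\ell$. A \emph{strategy} is a step function $\q\colon[0,L]\to\Q$. For $\alpha\in[0,1]$ and $\theta\in[0,1)$ we associate with it
\begin{align*}
X_c(T)&=\int_0^T\chi_c(\q(y))\,dy,& D_\alpha(y)&=\{c:X_c(y)<\alpha\},\\
G_\alpha(T)&=\int_0^Tg_{D_\alpha(y)}(\q(y))\,dy,& U(T)&=\int_T^L\big(H_{D_1(y)}-H_{D_\theta(y)}\big)(\q(y))\,dy.
\end{align*}
The strategy is \emph{viable} if $G_0\geq0$ on $[0,L]$. Define
\begin{equation}\label{eq:V}
V_\theta(\q)=\max_{0\leq S\leq L}\ \min_{S\leq T\leq L}\big\{G_\theta(T)-G_\theta(S)+U(T)\big\},\qquad
\Phi(\theta)=\sup_{\q\text{ viable}}\frac{V_\theta(\q)}{1-\theta}.
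\end{equation}

\begin{thm}\label{thm:main}
If the system is aligned then, almost surely on $\{F\neq\emptyset\}$,
\[
\dimAt F=\Phi(\theta)\qquad\text{for all }\theta\in[0,1).
\]
For an arbitrary system, almost surely on $\{F\neq\emptyset\}$,
\begin{equation}\label{eq:error}
\big|\dimAt F-\Phi(\theta)\big|\leq\frac{\log K}{(1-\theta)\ell}\qquad\text{for all }\theta\in[0,1).
\end{equation}
The supremum in \eqref{eq:V} is attained by a strategy with at most $2d+1$ jumps.
\end{thm}

A strategy prescribes the digit frequencies near level $ny$, and viability says that such words are found somewhere in the random tree. The increment $G_\theta(T)-G_\theta(S)$ is the growth exponent of those descendants of one box which stay in a given cube of side $e^{-\theta n}$. The term $U(T)$ counts the cubes of side $e^{-n}$ that each of them could still reach, so every $T$ is a possible bottleneck. Unlikely events before time $S$ cost nothing, because we may choose where to look. For $\theta=0$ and $|\Lambda|=1$, a formula with the same positivity constraint and minimum over bottlenecks is due to Barral and Brunet \cite[Theorem 1.16]{BB2}.

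In the plane we can solve the variational problem. Write $a_i$ and $b_i$ for the width and height of the box $i$. A \emph{column} $j$ of $\I_\lambda$ is a maximal family of its boxes with the same projection onto the first axis. Let $a_j$ be their common width, and put $M_j(t)=\sum_{i\in j}\rho_ib_i^t$ and $M_j=M_j(0)$. With $j$ running over the columns of $\I_\lambda$, define real numbers $s(\beta)$, $s_*$, $t_*$ and $\hat\sigma(t)$ by
\begin{gather*}
\Big\langle\log\sum_ja_j^{s(\beta)}M_j^\beta\Big\rangle=0,\qquad s_*=\min_{0\leq\beta\leq1}s(\beta),\\
\Big\langle\log\sum_ja_j^{s_*}M_j(t_*)\Big\rangle=0,\qquad
\Big\langle\log\max_ja_j^{\hat\sigma(t)}M_j(t)\Big\rangle=0.
\end{gather*}
Let $\sigma=\max\{\hat\sigma,0\}$, and let $t^*$ be the least $t\geq0$ with $\sigma(t)=0$. Put
\[
\eta=\max\Big\{\Big(1-\frac{\chi_1(q)}{\chi_2(q)}\Big)^+:q\in\Q,\ g(q)\geq0\Big\},\qquad u=\frac{\eta\theta}{1-\theta},
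\]
and let $\Psi=\max\{\Psi_{\rm I},\Psi_{\rm II}\}$, where
\begin{align*}
\Psi_{\rm I}(\theta)&=\min_{t\geq t_*}\big\{s_*+t+u\sigma(t)\big\},\\
\Psi_{\rm II}(\theta)&=\min_{t\geq0,\ 0\leq\beta\leq1}\big\{s(\beta)+t+u\max\{\sigma(t),\beta\sigma(0)\}\big\}.
\end{align*}
A prime will always denote the same quantity with the two axes exchanged.

\begin{thm}\label{thm:plane}
If $d=2$ and the system is aligned then, almost surely on $\{F\neq\emptyset\}$,
\[
\dimAt F=\max\{\Psi(\theta),\Psi'(\theta)\}\qquad\text{for all }\theta\in(0,1).
\]
The term $\Psi'$ may be omitted if $\chi_1\leq\chi_2$ on $\Q$. Without alignment the formula holds up to the error in \eqref{eq:error}.
\end{thm}

In the 1-variable case $M_j\geq1$, so $s_*=s(0)$ and $\Psi_{\rm II}\leq\Psi_{\rm I}$. For a single deterministic Gatzouras--Lalley pattern, $\Psi_{\rm I}$ is the formula of \cite{BFKR}. The term $\Psi_{\rm II}$ can dominate only when there is branching randomness. A supercritical column stacks many flat independent copies of the construction, and the union of their projections is larger than any one of them. Letting $\theta\to0$ gives $\max\{s_*+t_*,s_*'+t_*'\}$, which for percolation on a Bara\'nski carpet is the box dimension found in \cite[Theorem 1.4]{BB2}.

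All statements about $F$ in the rest of this section hold almost surely on $\{F\neq\emptyset\}$.

\begin{cor}\label{cor:qA}
For an aligned planar system $\dimqA F=\max\{\Psi(1),\Psi'(1)\}$, where
\[
\Psi(1)=\begin{cases}s(0)+t^*&\text{if }\eta>0\text{ and }\sigma(0)>0,\\ s_*+t_*&\text{otherwise.}\end{cases}
\]
\end{cor}

\begin{proof}
We use the inequalities $0\leq t_*\leq t^*$, proved in \eqref{eq:order} below. In the second case $\Psi$ is constant and equal to $s_*+t_*$. In the first case, the choice $t=t^*$, $\beta=0$ gives $\Psi\leq s(0)+t^*$. As $\theta\to1$ we have $u\to\infty$, so the minimisers in $\Psi_{\rm II}$ satisfy $\beta\to0$ and $\sigma(t)\to0$. Hence $\Psi_{\rm II}\to s(0)+t^*$.
\end{proof}

Next suppose that $\I_\lambda$ consists of cells of a uniform $m_\lambda\times n_\lambda$ grid. Put $\varphi(\beta)=\langle\log\sum_jM_j^\beta\rangle$ and
\begin{gather*}
\log\mbar=\langle\log m_\lambda\rangle,\qquad\log\nbar=\langle\log n_\lambda\rangle,\\
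\log\Nbar=\varphi(1),\qquad\log\Bbar=\min_{[0,1]}\varphi,\qquad\log\Cbar=\big\langle\log\max_jM_j\big\rangle.
\end{gather*}
Label the axes so that $\theta_0=\log\mbar/\log\nbar\leq1$. We do not require $m_\lambda<n_\lambda$.

\begin{cor}\label{cor:BM}
If $\Cbar\leq1$ then $\dimAt F=\log\Nbar/\log\mbar$ for all $\theta$. If $\Cbar>1$ then
\[
\dimAt F=\begin{cases}
\dfrac{\log\Bbar}{\log\mbar}+\dfrac{\log(\Nbar/\Bbar)}{\log\nbar}+\dfrac{\theta}{1-\theta}\Big(\dfrac1{\log\mbar}-\dfrac1{\log\nbar}\Big)\log\dfrac{\Bbar\,\Cbar}{\Nbar}&\text{if }\theta\leq\theta_0,\\[3ex]
\dfrac{\log\Cbar}{\log\nbar}+\dfrac1{\log\mbar}\,\displaystyle\min_{0\leq\beta\leq1}\Big\{\varphi(\beta)+\beta\,\frac{\theta-\theta_0}{1-\theta}\log\Cbar\Big\}&\text{if }\theta\geq\theta_0.
\end{cases}
\]
\end{cor}

\begin{proof}
Here $\chi_1=\log\mbar$ and $\chi_2=\log\nbar$ on $\Q$, so $\eta=1-\theta_0$ and
\[
s(\beta)=\frac{\varphi(\beta)}{\log\mbar},\qquad t_*=\frac{\log(\Nbar/\Bbar)}{\log\nbar},\qquad\hat\sigma(t)=\frac{\log\Cbar-t\log\nbar}{\log\mbar}.
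\]
If $\Cbar\leq1$ then $t_*=t^*=0$, so $\Bbar=\Nbar$ and $\Psi=s_*=\log\Nbar/\log\mbar$. Let $\Cbar>1$. If $\theta\leq\theta_0$ then $t+u\sigma(t)$ is non-decreasing, so $\Psi_{\rm II}\leq s_*+u\sigma(0)\leq s_*+t_*+u\sigma(t_*)=\Psi_{\rm I}$. If $\theta\geq\theta_0$ then $t+u\sigma(t)$ is non-increasing on $[0,t^*]$. Thus $\Psi_{\rm I}=s_*+t^*\leq\Psi_{\rm II}$, and for fixed $\beta$ the best choice in $\Psi_{\rm II}$ is $t=(1-\beta)t^*$. Substitution gives the two formulae.
\end{proof}

If all $\rho_i=1$, both minima over $\beta$ occur at $\beta=0$ and we recover the main theorem of \cite{FT}.

The estimate \eqref{eq:error} also covers the version of the model of \cite{FT} in which every rectangle chooses its own grid, so that the columns need not line up. Grouping $k$ consecutive levels into one gives a system indexed by $\Lambda^k$ which generates the same random set. Let $\Phi_k$ be its function \eqref{eq:V} or, in the plane, its function $\max\{\Psi,\Psi'\}$.

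\begin{cor}\label{cor:grids}
Suppose that every box in $\I$ is a cell of some uniform grid, which may depend on the box, and that the letters of $\omega$ are i.i.d. Then $\dimAt F=\lim_k\Phi_k(\theta)$ for all $\theta\in(0,1)$. More precisely,
\[
\big|\dimAt F-\Phi_k(\theta)\big|\leq\frac{|\I|\log(k+1)}{(1-\theta)\,k\log2}.
\]
\end{cor}

\begin{proof}
Almost surely all the grouped environments have positive frequencies. A box $f_w([0,1]^d)$ with $|w|=k$ is a cell of a uniform grid which depends only on how often each digit occurs in $w$. There are at most $(k+1)^{|\I|}$ such grids. The grouped system therefore has $K\leq(k+1)^{|\I|}$ and $\ell\geq k\log2$.
\end{proof}

\subsection{An example with a new phase}

In a $2\times4$ grid, always keep two given cells of the left column, and keep one given cell of the right column with probability $1/4$. Then $\varphi(\beta)=\log(2^\beta+4^{-\beta})$, $\Cbar=2$ and $\theta_0=1/2$. With $h_2(x)=-x\log_2x-(1-x)\log_2(1-x)$, Corollary~\ref{cor:BM} gives
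\[
\dimAt F=\begin{cases}
\frac32\log_23-\frac43+\frac{\theta}{1-\theta}\big(\frac76-\frac12\log_23\big)&\text{if }0<\theta\leq\frac12,\\[1ex]
\frac12+h_2\big(\frac1{6(1-\theta)}\big)&\text{if }\frac12\leq\theta\leq\frac23,\\[1ex]
\frac32&\text{if }\frac23\leq\theta<1.
\end{cases}
\]
The spectrum keeps increasing beyond $\theta_0$ and has a second phase transition at $2/3$. For deterministic and 1-variable Bedford--McMullen carpets it is constant beyond $\theta_0$.

\subsection{An example with a large jump}

Take a pattern of $N$ cells in an $m\times n$ grid with $m<n$. Suppose it has $B$ non-empty columns, the largest of which contains $C$ cells. Keep each cell of the pattern with probability $\rho>1/N$. Letting $\theta\to1$ in Corollary~\ref{cor:BM}, we find
\[
\dimqA F=\frac{\log(\rho N)}{\log m}\quad\text{if }\rho\leq\frac1C,\qquad\quad
\dimqA F=\frac{\log B}{\log m}+\frac{\log(\rho C)}{\log n}\quad\text{if }\rho>\frac1C.
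\]
If $N<BC$, the quasi-Assouad dimension jumps by $\log(BC/N)/\log m$ at $\rho=1/C$, although the box dimension is continuous in $\rho$. For instance, let $n=m+1$ and let the pattern be the union of a full column and a full row. Then $\dimqA F<\log2/\log m$ at $\rho=1/n$, whereas $\dimqA F>1$ for every $\rho>1/n$.

\section{Proofs}

\subsection{Types and approximate cubes}

Fix $\theta\in[0,1)$ and let $n$ be a large integer. We sort words by digit frequencies, as in \cite{Kol,BFKR,BB2}. Let
\[
\Delta_n=1+\max_{\lambda}\max_{k\leq(L+1)n}\big|\#\{j\leq k:\omega_j=\lambda\}-p_\lambda k\big|,\qquad r_n=\big\lceil\sqrt{n\Delta_n}\,\big\rceil.
\]
Then $\sqrt n\leq r_n=o(n)$ and $\Delta_n=o(r_n)$. Partition $\{1,\dots,Ln\}$ into intervals, called \emph{blocks}, with lengths between $r_n$ and $2r_n$. In each block the letter $\lambda$ has frequency $p_\lambda+o(1)$, and this remains true if $\omega$ is shifted by at most $n$ places. All $o(\cdot)$ terms below are deterministic, and are uniform over words and over such shifts.

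Let $w$ be a word of length $Ln$. In each block, define $q\in\Q$ by letting $q_i$, for $i\in\I_\lambda$, be the number of occurrences of $i$ in $w$ divided by the number of occurrences of $\lambda$ in $\omega$. Rescaling the blocks by $1/n$ gives a strategy $\q$, the \emph{type} of $w$. There are at most $(2r_n+1)^{|\I|Ln/r_n}=e^{o(n)}$ types. Summing over blocks gives, for $k\leq Ln$,
\begin{equation}\label{eq:birkhoff}
\log a_c(w|_k)=-nX_c(k/n)+o(n),\qquad\sum_{j\leq k}\log\rho_{w_j}=n\int_0^{k/n}g_{[d]}(\q)\,dy+o(n).
\end{equation}

Let $\alpha\in\{0,\theta,1\}$. For $1\leq k\leq Ln$ put $P_k=\{c:a_c(w|_{k-1})>e^{-\alpha n}\}$, and let $A_k$ be the last admissible set in the list $P_1,\dots,P_k$. This makes sense because $P_1$ is $[d]$ or $\emptyset$. The sets $A_k$ decrease and $A_k\supseteq P_k$. The \emph{$\alpha$-code} of $w$ is the sequence $(\pi_{A_k}w_k)_{k\leq Ln}$, and its \emph{approximate cube} is
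\[
Q_\alpha(w)=\prod_{c\in[d]}\pi_{\{c\}}f_{w|_{k_c}}\big([0,1]^d\big)\supseteq f_w\big([0,1]^d\big),\qquad k_c=\#\{k:c\in A_k\}.
\]
All words have the same $0$-code.

\begin{lma}\label{lma:codes}
\begin{enumerate}
\item[(a)] A word $v$ of length $Ln$ has the same $\alpha$-code as $w$ if and only if $\pi_{A_k}v_k=\pi_{A_k}w_k$ for all $k$, where the sets $A_k$ are those of $w$. In that case $Q_\alpha(v)=Q_\alpha(w)$.
\item[(b)] We have $k_c=nX_c^{-1}(\alpha)+o(n)$, and the sides of $Q_\alpha(w)$ lie between $e^{-\alpha n-o(n)}$ and $e^{-\alpha n}$.
\item[(c)] For large $n$, the $1$-code of a word determines its $\theta$-code.
\end{enumerate}
\end{lma}

\begin{proof}
The first $k$ entries of the code determine $\pi_{A_k}f_{w|_k}$. Since $P_{k+1}\subseteq A_k$, they determine $P_{k+1}$ and $A_{k+1}$. Induction gives (a).

Suppose that $P_{k+1}$ is not admissible. Applying the definition to the average of $\q$ over $[0,k/n]$, we find $c\in P_{k+1}$ and $\tilde c\notin P_{k+1}$ with $X_c(k/n)\geq X_{\tilde c}(k/n)$. By \eqref{eq:birkhoff}, $a_c(w|_k)\leq e^{-\alpha n+o(n)}$, so $c$ leaves the sets $P_j$ within $o(n)$ further steps. These sets change at most $d$ times. Hence $A_k=P_k$ for all but $o(n)$ values of $k$. The estimate for $k_c$ and the lower bound for the sides now follow from \eqref{eq:birkhoff}, as $X_c$ has slope at least $\ell$. The upper bound holds because either $c\notin P_{k_c+1}$ or $k_c=Ln\geq n/\ell$.

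By (b), for large $n$ the sets $A_k$ for $\alpha=\theta$ are contained in those for $\alpha=1$. So (c) follows from (a).
\end{proof}

For each $\theta$-code, count the distinct $1$-codes of the surviving words of length $Ln$ with that $\theta$-code. Let $\Gamma_n$ be the largest of these counts.

\begin{lma}\label{lma:compare}
If $F\neq\emptyset$ then $|\log\cN_n(F)-\log\Gamma_n|\leq(n/\ell)\log K+o(n)$.
\end{lma}

\begin{proof}
Fix $x\in\R^d$. We count the $\alpha$-codes of alive words $w$ such that $x$ is interior to $Q_\alpha(w)$, one entry at a time. The first $k-1$ entries determine $A_k$ and $\pi_{A_k}f_{w|_{k-1}}$, so the box $\pi_{A_k}w_k$ must contain a specified point in its interior. If $A_k\neq\emptyset,[d]$, this leaves at most $K$ choices. If $A_k=[d]$ then $w|_{k-1}$ is known and $w_k\in\xi_{w|_{k-1}}$, which leaves at most one choice. Since $A_k=\emptyset$ for $k\geq n/\ell+1$, there are at most $K^{n/\ell+1}$ such codes. Comparing volumes and using Lemma~\ref{lma:codes}(b), we see that a set of diameter at most $2e^{-\alpha n}$ meets the cubes of at most $K^{n/\ell}e^{o(n)}$ $\alpha$-codes of alive words.

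The boxes $f_w([0,1]^d)$ of the surviving words of length $Ln$ cover $F$, and each of them meets $F$. Thus the part of $F$ in a ball of radius $e^{-\theta n}$ is covered by the cubes $Q_1(w)$ of those surviving $w$ for which $Q_\theta(w)$ meets the ball. This gives $\cN_n(F)\leq K^{n/\ell}e^{o(n)}\Gamma_n$. Conversely, let $Q$ be the cube of a $\theta$-code attaining $\Gamma_n$. The cubes of all the corresponding $1$-codes meet $F\cap Q$, so $\Gamma_n\leq K^{n/\ell}e^{o(n)}N(F\cap Q,e^{-n})$. Finally, $F\cap Q$ is covered by a bounded number of balls of radius $e^{-\theta n}$ centred in $F$.
\end{proof}

\subsection{Plan of the proof and the variational problem}

Write $V=(1-\theta)\Phi(\theta)$. We shall prove that, for each fixed $\theta$,
\begin{equation}\label{eq:goal}
\lim_{n\to\infty}\tfrac1n\log\Gamma_n=V\qquad\text{almost surely on }\{F\neq\emptyset\}.
\end{equation}
By Lemma~\ref{lma:compare} this gives \eqref{eq:error} for all rational $\theta$ simultaneously. Theorem~\ref{thm:main} then follows from the continuity of the spectrum and parts (b) and (d) of the next lemma. The two expressions in part (a) will serve for the lower and the upper bound in \eqref{eq:goal}, respectively.

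Let $q^\circ\in\Q$ be proportional to $(\rho_i)$ on each $\I_\lambda$. Then $g(q^\circ)=\gamma>0$, so viable strategies exist. Taking $S=L$ shows that $V\geq0$.

\begin{lma}\label{lma:var}
\begin{enumerate}
\item[(a)] If $S_0$ minimises $G_\theta$ on $[0,L]$, then
\[
V_\theta(\q)=\min_{T\geq S_0}\big\{G_\theta(T)-G_\theta(S_0)+U(T)\big\}=\min_{T}\max_{S\leq T}\big\{G_\theta(T)-G_\theta(S)+U(T)\big\}.
\]
\item[(b)] If strategies converge in $L^1$ to a strategy, then their functions $G_\alpha$ and $U$ converge uniformly. Moreover $\Phi$ is continuous on $[0,1)$.
\item[(c)] If $G_0\geq-\varepsilon$ on $[0,L]$, then $V_\theta(\q)\leq V+O(\varepsilon)$, uniformly in $\q$.
\item[(d)] The value $V$ is attained by a viable strategy with at most $2d+1$ jumps.
\end{enumerate}
\end{lma}

\begin{proof}
(a) The first quantity is at least the second by definition. The second is at least the third, because for $T\geq S_0$ the inner maximum is attained at $S_0$. For any $S_1,T_1$, evaluation at $T=\max\{S_1,T_1\}$ gives
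\[
\min_{T\geq S_1}\big\{G_\theta(T)-G_\theta(S_1)+U(T)\big\}\leq\max_{S\leq T_1}\big\{G_\theta(T_1)-G_\theta(S)+U(T_1)\big\},
\]
where for $S_1>T_1$ we use that $U$ is non-increasing. So the first quantity is at most the third.

(b) The functions $\chi_c,g_D,H_D$ are continuous on the compact set $\Q$. Since $X_c$ has slope at least $\ell$, a change of size $\varepsilon$ in $\alpha$, or in $X_c$ in the uniform norm, changes $D_\alpha(y)$ only on a set of measure $O(\varepsilon)$. This proves the first claim. It also shows that $V_\theta(\q)$ is Lipschitz in $\theta$, uniformly in $\q$.

(c) Use $q^\circ$ for time $\varepsilon/\gamma$, then follow $\q$, and truncate at time $L$. The new strategy is viable, and each $X_c$ changes by $O(\varepsilon)$. Outside a set of measure $O(\varepsilon)$, the new integrands of $G_\theta$ and $U$ are therefore translates of the old ones by $\varepsilon/\gamma$. So $G_\theta$ and $U$ change by $O(\varepsilon)$.

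(d) Let $\q$ be viable and let $S$ attain the maximum in \eqref{eq:V}. Cut $[0,L]$ at $S$ and at the $2d$ times $X_c^{-1}(\theta)$, $X_c^{-1}(1)$, and replace $\q$ by its average on each interval. The values of $X_c$ at the cuts are unchanged, and hence so are $D_\theta$ and $D_1$. Conditional entropy is concave, so none of the integrals of $g$, $g_{D_\theta}$ and $H_{D_1}-H_{D_\theta}$ over an interval decreases. The new functions $G_0,G_\theta,U$ are affine on each interval. Thus the new strategy is viable, and its inner minimum in \eqref{eq:V} at $S$ is at least $V_\theta(\q)$. By (b), the viable strategies with at most $2d+1$ jumps form a compact subset of $L^1$ on which $V_\theta$ is continuous.
\end{proof}

\subsection{Counting estimates}

Let $[w]_\alpha$ be the set of words of length $Ln$ with the same type and $\alpha$-code as $w$. For $0\leq k\leq l\leq Ln$, let $[w]_\alpha^{k,l}$ be the set of prefixes of length $l$ of those members of $[w]_\alpha$ which begin with $w|_k$.

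\begin{lma}\label{lma:count}
Let $w$ have type $\q$.
\begin{enumerate}
\item[(a)] Given that $w|_k$ is alive, the expected number of alive words in $[w]_\alpha^{k,l}$ is
\[
\exp\big(nG_\alpha(l/n)-nG_\alpha(k/n)+o(n)\big).
\]
\item[(b)] The words in $[w]_\theta^{k,Ln}$ have $\exp(nU(k/n)+o(n))$ distinct $1$-codes.
\end{enumerate}
\end{lma}

\begin{proof}
By Lemma~\ref{lma:codes}(a), $[w]_\alpha$ is a Cartesian product over the blocks. Consider a block of length $r$ on which the sets $A_j$ all equal $D$ and the type equals $q$. Its factor consists of the rearrangements of the digits of $w$ which preserve the $\pi_D$-projection at every place. Their number is a product of multinomial coefficients, and by Stirling's formula it equals $\exp(r(H-H_D)(q)+o(r_n))$. At most $d+2$ blocks contain $k$, $l$ or a change of $A_j$, and each of these contributes a factor between $1$ and $|\I|^{2r_n}$. By Lemma~\ref{lma:codes}(b),
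\begin{equation}\label{eq:card}
\log\big|[w]_\alpha^{k,l}\big|=n\int_{k/n}^{l/n}\big(H-H_{D_\alpha(y)}\big)(\q(y))\,dy+o(n).
\end{equation}
Together with \eqref{eq:birkhoff} this proves (a). By Lemma~\ref{lma:codes}(c), the $1$-codes partition $[w]_\theta^{k,Ln}$ into sets of the form $[v]_1^{k,Ln}$ with $v$ of type $\q$. Subtracting \eqref{eq:card} for $\alpha=1$ from \eqref{eq:card} for $\alpha=\theta$ proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We need two probabilistic lemmas. The first is a standard fact about branching processes in a varying environment (compare \cite{Lyons}), and we include its short proof.

\begin{lma}\label{lma:survive}
An alive word of length $k$ survives with probability $e^{-o(k)}$. Almost surely on $\{F\neq\emptyset\}$, there are $e^{\gamma k+o(k)}$ alive words of length $k$.
\end{lma}

\begin{proof}
Let $\nu_k=e^{\gamma k+o(k)}$ be the expected number of alive words of length $k$. The number of alive descendants at level $l$ of a given alive word of length $k$, multiplied by $\nu_k/\nu_l$, is a martingale in $l$ with mean one. Summing the variances of its increments bounds its second moment by
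\[
C_k=1+|\I|^2\sum_{l\geq k}\nu_k/\nu_l=e^{o(k)}.
\]
Its limit is therefore positive with probability at least $1/C_k$, which proves the first claim.

Since $\log\nu_l-\gamma l/2\to\infty$, this sequence is at most all its later values at infinitely many indices $k$. At these indices $C_k$ is bounded by a constant $C$. Let $W$ be the martingale limit for the empty word. At such an index, the conditional probability of $\{W>0\}$ given the first $k$ levels is at least $1/C$ whenever some word of length $k$ is alive. By L\'evy's zero--one law, $W>0$ almost surely on $\{F\neq\emptyset\}$.
\end{proof}

\begin{lma}\label{lma:moments}
Let $\A$ be a non-empty set of words of length $l$ with a common prefix $v_0$, and condition on $v_0$ being alive. Let $Z$ be the number of alive words in $\A$, and let
\[
\mu=\max_v\ \E\big(\#\{\text{alive words in $\A$ beginning with }v\}\ \big|\ v\text{ alive}\big),
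\]
where $v$ ranges over $v_0$ and its extensions. Then $\E Z^{j+1}\leq j(l|\I|+1)\,\mu\,\E Z^j$ for all $j\geq1$.
\end{lma}

\begin{proof}
Note that $\mu\geq1$. Fix $w^1,\dots,w^j\in\A$. Any other word in $\A$ has a shortest prefix $v$ which is a prefix of none of them, and there are at most $jl|\I|$ possibilities for $v$. The random patterns attached to $v$ and its extensions are independent of the event that $w^1,\dots,w^j$ are alive. The expectation of $Z$ on this event is therefore at most $j+jl|\I|\mu$ times its probability. Now sum over $w^1,\dots,w^j$.
\end{proof}

\subsubsection{The upper bound}

Fix $\varepsilon>0$. If a type satisfies $G_0(l/n)<-\varepsilon/2$ for some integer $l\leq Ln$, then Lemma~\ref{lma:count}(a), with $\alpha=0$ and $k=0$, shows that a word of this type is alive with probability at most $e^{-\varepsilon n/2+o(n)}$. There are $e^{o(n)}$ types. By the Borel--Cantelli lemma, almost surely for all large $n$, the type $\q$ of every alive word of length $Ln$ satisfies $G_0\geq-\varepsilon$. By Lemma~\ref{lma:var}(c) it then satisfies
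\begin{equation}\label{eq:nearviable}
V_\theta(\q)\leq V+O(\varepsilon).
\end{equation}

For each $w$ and $l$, let $Z_{w,l}$ and $\mu_{w,l}$ be the quantities in Lemma~\ref{lma:moments} for $\A=[w]_\theta^{0,l}$, with $v_0$ the empty word. By Lemma~\ref{lma:count}(a),
\[
\log\mu_{w,l}\leq n\max_{S\leq l/n}\big\{G_\theta(l/n)-G_\theta(S)\big\}+o(n).
\]
Since $\E Z_{w,l}\leq\mu_{w,l}$, Lemma~\ref{lma:moments} and Markov's inequality give, for each fixed $j$,
\[
\PP\{Z_{w,l}>e^{\varepsilon n}\mu_{w,l}\}=O_j\big(n^je^{-j\varepsilon n}\big).
\]
There are at most $(Ln+1)|\I|^{Ln}$ pairs $(w,l)$. Taking $j>L\log|\I|/\varepsilon$, we conclude that almost surely, for all large $n$, $Z_{w,l}\leq e^{\varepsilon n}\mu_{w,l}$ for all $w$ and $l$.

Sort the alive words of $[w]_\theta$ by their prefixes of length $l$. By Lemma~\ref{lma:count}(b) they have at most $Z_{w,l}\exp(nU(l/n)+o(n))$ distinct $1$-codes. We choose the best $l$ and use the last expression in Lemma~\ref{lma:var}(a), noting that $G_\theta$ and $U$ are uniformly Lipschitz. This bounds the number of $1$-codes by $\exp(nV_\theta(\q)+\varepsilon n+o(n))$. Summing over types and using \eqref{eq:nearviable}, we obtain $\limsup\frac1n\log\Gamma_n\leq V+O(\varepsilon)$ almost surely. Now let $\varepsilon\to0$ along a sequence.

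\subsubsection{The lower bound}

We first show that
\begin{equation}\label{eq:chance}
\PP\big\{\Gamma_n\geq e^{nV-o(n)}\big\}\geq e^{-o(n)},
\end{equation}
uniformly over shifts of $\omega$ by at most $n$ places. The argument is a form of the second moment method for percolation on trees \cite{Lyons}.

Let $\q$ be a viable strategy with $V_\theta(\q)=V$, let $S$ minimise its function $G_\theta$, and put $k=\lfloor nS\rfloor$. By rounding frequencies in each block, choose words $w$ of length $Ln$ whose types converge to $\q$ in $L^1$. By Lemma~\ref{lma:var}(b), we may use the functions of $\q$ when applying Lemma~\ref{lma:count} to words of these types.

Apply Lemma~\ref{lma:moments} to $[w]_0^{0,k}$. Here $\E Z=\exp(nG_0(S)+o(n))$, and viability gives $\mu\leq e^{o(n)}\E Z$. Hence $\PP\{Z>0\}\geq(\E Z)^2/\E Z^2\geq e^{-o(n)}$. Condition on an outcome of the first $k$ levels with $Z>0$, and replace $w$ by a word of the same type for which $w|_k$ is alive.

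Now let $\A=[w]_\theta^{k,Ln}$. Let $Z$ count its alive words and let $\widetilde Z\leq Z$ count its surviving words. Put $M=\exp(nG_\theta(L)-nG_\theta(S))$. By Lemmas~\ref{lma:count} and~\ref{lma:survive}, both $\E Z$ and $\E\widetilde Z$ equal $Me^{o(n)}$. Since $S$ minimises $G_\theta$, Lemma~\ref{lma:moments} applies with $v_0=w|_k$ and $\mu\leq Me^{o(n)}$. So $\E\widetilde Z^2\leq M^2e^{o(n)}$, and the Paley--Zygmund inequality gives
\[
\PP\big\{\widetilde Z\geq\tfrac12\E\widetilde Z\big\}\geq\varepsilon_n,\qquad\text{for some }\varepsilon_n=e^{-o(n)}.
\]

Let $Y$ be the number of ordered pairs of alive words in $\A$, possibly equal, with the same $1$-code. Suppose that $v\in\A$ and $\tilde v\in[v]_1$ have a longest common prefix of length $l\geq k$. Given that $v$ is alive, $\tilde v$ is alive with probability at most
\[
\prod_{j>l+1}\rho_{\tilde v_j}\leq\big(\min_i\rho_i\big)^{-1}\prod_{j>l}\rho_{\tilde v_j}.
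\]
Summing over $\tilde v$, $l$ and $v$, and using Lemma~\ref{lma:count}(a) with $\alpha=1$, we get
\[
\E Y\leq M\exp\Big(n\max_{T\geq S}\{G_1(L)-G_1(T)\}+o(n)\Big).
\]
For $T\geq S$, the definitions and Lemma~\ref{lma:var}(a) give
\[
G_1(L)-G_1(T)=G_\theta(L)-G_\theta(T)-U(T)\leq G_\theta(L)-G_\theta(S)-V.
\]
Thus $\E Y\leq M^2e^{-nV+o(n)}$. With probability at least $\varepsilon_n/2$ we have both $\widetilde Z\geq\frac12\E\widetilde Z$ and $Y\leq2\E Y/\varepsilon_n$. By the Cauchy--Schwarz inequality, the surviving words of $\A$ then have at least $\widetilde Z^2/Y\geq e^{nV-o(n)}$ distinct $1$-codes. They share a $\theta$-code, which proves \eqref{eq:chance}.

To pass to an almost sure statement we need many independent attempts. Fix a small $\delta>0$. As in the proof of Lemma~\ref{lma:var}(c), prefix $\q$ by $q^\circ$ for time $\delta$. The resulting viable strategy has value at least $V-O(\delta)$, and we repeat the argument above for it. If $\theta>0$, then $g_{D_\theta}=g_{[d]}\leq0$ on $[0,\delta]$ for small $\delta$, so the minimiser $S$ may be taken in $[\delta,L]$. If $\theta=0$, we take $S=\delta$. This minimises $G_0$ on $[\delta,L]$ and lowers the inner minimum in \eqref{eq:V} by at most $\gamma\delta$. In both cases
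\[
G_0\geq G_0(\delta)\text{ on }[\delta,S],\qquad G_\theta\geq G_\theta(S)\text{ on }[S,L],\qquad G_\theta-G_\theta(S)+U\geq V-O(\delta)\text{ on }[S,L].
\]
These are the only properties of the strategy used in the proof of \eqref{eq:chance}, if that proof is started at level $k_0=\lfloor\delta n\rfloor$ from an alive word $v$ whose block frequencies are $q^\circ+o(1)$, outside $o(n)$ places. Call such a word $v$ \emph{typical}. We conclude that, with probability $e^{-o(n)}$, the descendants of a typical alive word alone give
\begin{equation}\label{eq:success}
\Gamma_n\geq\exp\big(nV-O(\delta n)-o(n)\big).
\end{equation}

It remains to find many typical alive words. The function $g$ has its unique maximum $\gamma$ at $q^\circ$, since $\gamma-g(q)$ is an average of relative entropies. So, by the count in Lemma~\ref{lma:count}(a), for each $\varepsilon>0$ there is $\kappa>0$ with the following property. The expected number of alive words of length $k_0$ whose block frequencies are at $L^1$-distance more than $\varepsilon$ from $q^\circ$ is at most $e^{\gamma k_0-\kappa n+o(n)}$. On the other hand, by Lemma~\ref{lma:survive}, almost surely on $\{F\neq\emptyset\}$ there are $e^{\gamma k_0+o(n)}$ alive words of length $k_0$. Markov's inequality and the Borel--Cantelli lemma show that, for all large $n$, at least $e^{\gamma\delta n/2}$ of them are within distance $\varepsilon$ of $q^\circ$.

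We use these words in place of typical ones. By the continuity argument in Lemma~\ref{lma:var}(b), this adds an error of at most $\psi(\varepsilon)n$ to each $o(n)$ term above, where $\psi(\varepsilon)\to0$ as $\varepsilon\to0$. Fix $\varepsilon$ so small that \eqref{eq:success} retains its form and has probability at least $e^{-\gamma\delta n/4}$ for each such word, for large $n$. Given the first $k_0$ levels, the subtrees of these words are independent. The probability that there are $e^{\gamma\delta n/2}$ of them and that all fail is at most $\exp(-e^{\gamma\delta n/4})$, which is summable. So $\liminf\frac1n\log\Gamma_n\geq V-O(\delta)$ almost surely on $\{F\neq\emptyset\}$. Letting $\delta\to0$ along a sequence proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:plane}}

Let $d=2$ and $\theta\in(0,1)$, and put $h=1-\theta$. We show, without assuming alignment, that
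\begin{equation}\label{eq:sandwich}
\Phi(\theta)\leq\max\{\Psi(\theta),\Psi'(\theta)\}\leq\max\{\Phi(\theta),\Phi(0)\},
\end{equation}
and that $\Phi(\theta)\leq\Psi(\theta)$ if $\chi_1\leq\chi_2$ on $\Q$. Since $\dimAt F\geq\ubd F$, the theorem then follows from Theorem~\ref{thm:main}. Convex duality was used for the corresponding deterministic problem in \cite{BFKR}.

Write $H_1,H_2,g_1$ for $H_{\{1\}},H_{\{2\}},g_{\{1\}}$, so that $g=H_1+g_1$. Recall that the maximum of $\sum_iq_i\log(x_i/q_i)$ over probability vectors is $\log\sum_ix_i$. Applying this within columns and then across columns gives, for real $s,t$ and $\beta\in[0,1]$,
\begin{align*}
\max_\Q\,(g-s\chi_1-t\chi_2)&=\Big\langle\log\sum_ja_j^sM_j(t)\Big\rangle,\\
\max_\Q\,(g_1-s\chi_1-t\chi_2)&=\Big\langle\log\max_ja_j^sM_j(t)\Big\rangle,\\
\max_\Q\,(H_1+\beta g_1-s\chi_1)&=\Big\langle\log\sum_ja_j^sM_j^\beta\Big\rangle.
\end{align*}
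Each of the following inequalities therefore holds on $\Q$, with equality at some point:
\begin{align}
g&\leq s_*\chi_1+t_*\chi_2,\label{eq:g1}\\
g_1&\leq\hat\sigma(t)\chi_1+t\chi_2,\label{eq:g2}\\
(1-\beta)H_1+\beta g=H_1+\beta g_1&\leq s(\beta)\chi_1.\label{eq:g3}
\end{align}
Let $q^{\rm b}$ give equality in \eqref{eq:g1}, and choose $\beta_*\in[0,1]$ with $s(\beta_*)=s_*$.

A \emph{segment} is a vector $z=yq$ with $y\geq0$ and $q\in\Q$. To run $z$ means to use $q$ for time $y$. Segments form a closed convex cone, to which we extend $\chi_c,g,g_1,H_1$ homogeneously. Then the $\chi_c$ are linear, and the other three functions are continuous, concave and superadditive. We shall use the minimax theorem \cite{Sion} in the following form: $\max\inf=\inf\max$ for a continuous function which is concave in a variable ranging over a compact convex set and affine in a variable ranging over a convex set. Applied to \eqref{eq:g3} on $\{\chi_1(z)=1\}$, it shows that
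\begin{equation}\label{eq:g4}
\min\{H_1,g\}\leq s_*\chi_1,\qquad\text{with equality at some }q^{\rm p}\in\Q.
\end{equation}
A rectangle is determined by its two projections, so $H\leq H_1+H_2$. Hence, by \eqref{eq:g4} with the axes exchanged,
\begin{equation}\label{eq:g5}
g_1\leq\min\{H_2,g\}\leq s_*'\chi_2.
\end{equation}
We also have
\begin{equation}\label{eq:order}
s_*\geq0,\qquad0\leq t_*\leq t^*\leq s_*'.
\end{equation}
Indeed, \eqref{eq:g3} at $q^\circ$ gives $s_*\geq0$, and likewise $s_*'\geq0$. The inequality $s_*\leq s(1)$ gives $t_*\geq0$. Since $g=(H_1+\beta_*g_1)+(1-\beta_*)g_1\leq s_*\chi_1+t^*\chi_2$, evaluation at $q^{\rm b}$ gives $t_*\leq t^*$. Finally, \eqref{eq:g5} and the equality case of \eqref{eq:g2} give $\hat\sigma(s_*')\leq0$.

\subsubsection{The upper bound}

Let $\q$ be viable, and put $\tau_c=X_c^{-1}(\theta)$ and $\zeta_c=X_c^{-1}(1)$. Exchanging the axes if necessary, assume that $\tau_2\leq\tau_1$. By concavity, $g\geq0$ at the average of $\q$ over $[0,\tau_2]$. Hence $X_1(\tau_2)\geq(1-\eta)\theta$, and so
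\begin{equation}\label{eq:budget}
\int_{\tau_2}^{\tau_1}\chi_1(\q)\,dy\leq\eta\theta=uh,\qquad\int_{\tau_c}^{\zeta_c}\chi_c(\q)\,dy=h\quad(c=1,2).
\end{equation}
Let $S$ attain the maximum in \eqref{eq:V}. For every non-increasing step function $\phi\colon[0,L]\to[0,1]$,
\begin{equation}\label{eq:mix}
V_\theta(\q)\leq\int_S^L\big(\phi\,g_{D_\theta}+(1-\phi)(H_{D_1}-H_{D_\theta})\big)(\q)\,dy.
\end{equation}
For $\phi=\mathbf 1_{[0,T]}$ this follows by evaluating the inner expression in \eqref{eq:V} at $\max\{S,T\}$, and a general $\phi$ is a convex combination of such indicators.

We take $\phi=1$ before $\min\{\zeta_1,\zeta_2\}$, $\phi=0$ after $\max\{\zeta_1,\zeta_2\}$, and $\phi=\beta$ in between. The integrand is then non-positive before $\tau_2$ and zero after $\max\{\zeta_1,\zeta_2\}$. On the three remaining intervals we bound it by non-negative functions, which we may then integrate over the whole of those intervals using \eqref{eq:budget}.

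\medskip\noindent\emph{Case (i): $\tau_2\leq\tau_1\leq\zeta_2\leq\zeta_1$.} Take $\beta=\beta_*$ and $t\geq t_*$. The successive integrands and bounds are
\[
g_1\leq\sigma(t)\chi_1+t\chi_2,\qquad g\leq s_*\chi_1+t\chi_2,\qquad H_1+\beta_*g_1\leq s_*\chi_1.
\]
So $V_\theta(\q)\leq h(s_*+t+u\sigma(t))$, and therefore $V_\theta(\q)\leq h\Psi_{\rm I}$.

\medskip\noindent\emph{Case (ii): $\tau_2\leq\zeta_2\leq\tau_1\leq\zeta_1$.} For any $\beta\in[0,1]$ and $t\geq0$ they are
\[
g_1\leq\sigma(t)\chi_1+t\chi_2,\qquad\beta g_1\leq\beta\sigma(0)\chi_1,\qquad H_1+\beta g_1\leq s(\beta)\chi_1.
\]
So $V_\theta(\q)\leq h\Psi_{\rm II}$.

\medskip\noindent\emph{Case (iii): $\tau_2\leq\tau_1\leq\zeta_1<\zeta_2$.} Take $\beta=\beta_*'$. By \eqref{eq:g5}, and by \eqref{eq:g1} and \eqref{eq:g3} with the axes exchanged, they are
\[
g_1\leq s_*'\chi_2,\qquad g\leq t_*'\chi_1+s_*'\chi_2,\qquad(1-\beta)H_2+\beta g\leq s_*'\chi_2.
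\]
So $V_\theta(\q)\leq h(s_*'+t_*')\leq h\Psi_{\rm I}'$.

\medskip
This proves the first inequality in \eqref{eq:sandwich}. If $\chi_1\leq\chi_2$ on $\Q$, then no exchange of axes is needed and Case (iii) does not occur, so $\Phi(\theta)\leq\Psi(\theta)$.

\subsubsection{The lower bound}

Every strategy below uses $q^\circ$ once both $X_1$ and $X_2$ have reached $1$, which happens by time $L$. For any $S$,
\begin{equation}\label{eq:pointwise}
V_\theta(\q)\geq\int_S^L\min\{g_{D_\theta},H_{D_1}-H_{D_\theta}\}(\q)\,dy.
\end{equation}
The minimum equals $g_{D_\theta}$ while $D_1=\{1,2\}$, and it vanishes on the final stretch where $q^\circ$ is used.

We begin by showing that
\begin{equation}\label{eq:box}
\Phi(0)\geq\max\{s_*+t_*,\ s_*'+t_*'\}.
\end{equation}
Put $\delta=s_*-t_*'$ and $\delta'=s_*'-t_*$. Both are non-negative by \eqref{eq:order}. Comparing \eqref{eq:g1} with its counterpart for the exchanged axes gives
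\begin{equation}\label{eq:delta}
\delta\chi_1(q^{\rm b})\leq\delta'\chi_2(q^{\rm b}).
\end{equation}
For the proof of \eqref{eq:box} we may assume that $\delta\geq\delta'$, which means that $s_*+t_*$ is the larger term. If $\delta>0$ then \eqref{eq:delta} gives $\chi_1(q^{\rm b})\leq\chi_2(q^{\rm b})$. If $\delta=\delta'=0$ then $q^{\rm b}$ serves for both labellings of the axes, and we choose the labelling for which this inequality holds. Use $q^{\rm b}$ until $X_2=1$ and then $q^{\rm p}$ until $X_1=1$. Both vectors have $g\geq0$, so the strategy is viable, and \eqref{eq:pointwise} with $\theta=0$ and $S=0$ proves \eqref{eq:box}.

Return to an arbitrary labelling and put $\Phi^+=\max\{\Phi(\theta),\Phi(0)\}$. By symmetry it suffices to prove $\Psi(\theta)\leq\Phi^+$. If $\eta=0$ or $\sigma(0)=0$ then $\Psi=s_*+t_*$, and \eqref{eq:box} applies. So assume that both are positive. Our strategies now start by using a maximiser in the definition of $\eta$, up to the time $S$ at which $X_2=\theta$. Thus $G_0\geq0$ on $[0,S]$ and $X_1(S)=(1-\eta)\theta$. We continue in one of two ways.

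\medskip\noindent\emph{First construction. If a segment $z$ satisfies $\chi_1(z)=\eta\theta$, $\chi_2(z)\leq h$ and $g_1(z)\geq0$, then}
\begin{equation}\label{eq:conI}
J_{\rm I}(z):=g_1(z)+t_*(h-\chi_2(z))+s_*h\leq h\Phi^+.
\end{equation}
Put $h_0=h-\chi_2(z)$. Run $z$, after which $X_1=\theta$ and $X_2=1-h_0$. Then use $q^{\rm b}$ until $X_2=1$. If $X_1\leq1$ at that time, use $q^{\rm p}$ until $X_1=1$. This strategy is viable, and \eqref{eq:pointwise} gives $V_\theta(\q)\geq J_{\rm I}(z)$. Otherwise $h_0\chi_1(q^{\rm b})>h\chi_2(q^{\rm b})$, so $\delta h\leq\delta'h_0$ by \eqref{eq:delta}. Then \eqref{eq:g5} and \eqref{eq:box} give
\[
J_{\rm I}(z)\leq s_*'(h-h_0)+t_*h_0+s_*h=(s_*'+s_*)h-\delta'h_0\leq(s_*'+t_*')h\leq h\Phi(0).
\]

\medskip\noindent\emph{Second construction. Suppose that segments $z_1,z_2,z_3$ satisfy}
\begin{equation}\label{eq:triples}
\chi_1(z_1)+\chi_1(z_2)=\eta\theta,\qquad\chi_1(z_3)=h,
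\end{equation}
\emph{together with $\chi_2(z_1)=h$ and $g_1(z_1),g_1(z_2)\geq0$. Then}
\begin{equation}\label{eq:conII}
J_{\rm II}:=g_1(z_1)+\min\{H_1(z_3),\ g_1(z_2)+g(z_3)\}\leq h\Phi(\theta).
\end{equation}
We may assume $J_{\rm II}\geq0$. Run $z_1,z_2,z_3$ in turn. Since $g\geq g_1$, the function $G_0$ is non-negative at the end of each segment, so the strategy is viable. The function $T\mapsto G_\theta(T)-G_\theta(S)+U(T)$ has derivative $g_{D_1}(\q)$. It is non-increasing along $z_1$, where it ends at $g_1(z_1)+H_1(z_3)$. It is non-decreasing along $z_2$. It is affine along $z_3$, where it ends at $g_1(z_1)+g_1(z_2)+g(z_3)$, and it increases afterwards. Its minimum is therefore $J_{\rm II}$.

\medskip\noindent\emph{Proof that $\Psi_{\rm I}\leq\Phi^+$.} Consider $g_1(z)+t(h-\chi_2(z))+s_*h$ for $\chi_1(z)\leq\eta\theta$ and $t\geq t_*$. By \eqref{eq:g2} its maximum over $z$ is $h(s_*+t+u\sigma(t))$. The minimax theorem gives a segment $z$ with $\chi_1(z)\leq\eta\theta$, $\chi_2(z)\leq h$ and $J_{\rm I}(z)=h\Psi_{\rm I}$. Since $\Psi_{\rm I}\geq s_*+t_*$, we have $g_1(z)\geq0$.

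As $\sigma(0)>0$, we have $\hat\sigma(t^*)=0$, so some $q\in\Q$ satisfies $g_1(q)=t^*\chi_2(q)\geq t_*\chi_2(q)$. Adding a multiple of $q$ to $z$ decreases neither $J_{\rm I}(z)$ nor $g_1(z)$. Do this until $\chi_1(z)=\eta\theta$ or $\chi_2(z)=h$. In the first case apply \eqref{eq:conI}. In the second apply \eqref{eq:conII}, with $z_1=z$, with $z_2$ a multiple of $q$ and with $z_3$ a multiple of $q^{\rm p}$. Then $J_{\rm II}\geq g_1(z)+s_*h=J_{\rm I}(z)$, as required.

\medskip\noindent\emph{Proof that $\Psi_{\rm II}\leq\Phi^+$.} On the compact convex set \eqref{eq:triples}, and for $t\geq0$ and $\beta\in[0,1]$, consider
\[
g_1(z_1)+t(h-\chi_2(z_1))+\beta g_1(z_2)+H_1(z_3)+\beta g_1(z_3).
\]
By \eqref{eq:g2} and \eqref{eq:g3}, its maximum over the triples is $h\big(s(\beta)+t+u\max\{\sigma(t),\beta\sigma(0)\}\big)$. The minimax theorem gives a triple with $\chi_2(z_1)\leq h$ and $J_{\rm II}=h\Psi_{\rm II}$.

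We modify this triple in three steps, each of which preserves \eqref{eq:triples} and does not decrease $J_{\rm II}$. First replace $z_2$ by a multiple of a vector with $g_1=\sigma(0)\chi_1>0$. Next, if $g_1(z_1)<0$, replace $z_1$ by $0$ and lengthen $z_2$ accordingly, using the same vector. Finally, transfer to $z_1$ the largest fraction of $z_2$ allowed by the constraint $\chi_2(z_1)\leq h$. This last step does not decrease $J_{\rm II}$ because $g_1$ is superadditive and $g_1(z_2)\geq0$.

Now $g_1(z_1),g_1(z_2)\geq0$, and either $\chi_2(z_1)=h$ or $z_2=0$. In the first case \eqref{eq:conII} applies. In the second, \eqref{eq:g4} gives $J_{\rm II}\leq g_1(z_1)+s_*h\leq J_{\rm I}(z_1)$, and \eqref{eq:conI} applies. This proves \eqref{eq:sandwich} and Theorem~\ref{thm:plane}.\qed

\end{document}
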